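# Howe duality from Fourier uniqueness and one induced representation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Howe duality conjecture for symplectic–orthogonal and unitary dual pairs over any nonarchimedean local field of characteristic not 2. Each quotient of the Weil representation gives a map into a parabolically induced representation of a larger group. By uniqueness of the Fourier transform, the kernel of this map depends only on the representation of the smaller member of the pair. The theorem follows because the induced representation has a unique irreducible submodule, which determines the inducing data. The same proof covers quaternionic pairs.

## 1. Introduction

### The theorem

Let $F$ be a nonarchimedean local field of characteristic not 2, with arbitrary residue characteristic. Let $E$ be $F$ or a quadratic field extension of $F$, with normalized absolute value $|\cdot|$. Fix $\epsilon=\pm1$. Put $\epsilon_0=\epsilon$ if $E=F$, and $\epsilon_0=0$ otherwise.

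Let $W$ be a $-\epsilon$-Hermitian space over $E$ of dimension $n$, and $V$ an $\epsilon$-Hermitian space of dimension $m$. Let $G=G(W)$ and $H=H(V)$ be their isometry groups. If one space is odd orthogonal, the symplectic group of the other is replaced by its metaplectic cover, whose representations are taken to be genuine. All representations are smooth and complex.

Let $\omega$ be the Weil representation of $G\times H$ attached to a nontrivial additive character $\psi$ of $F$ and splitting characters $(\chi_V,\chi_W)$, as in [K2]. For irreducible $\pi$ and $\Pi$ put
$$\mu(\pi,\Pi)=\dim\operatorname{Hom}_{G\times H}(\omega,\pi\otimes\Pi).$$

**Theorem (Howe duality).** *For every $\pi\in\operatorname{Irr}G$ and every $\Pi\in\operatorname{Irr}H$,*
$$\sum_{\Pi'\in\operatorname{Irr}H}\mu(\pi,\Pi')\le1,\qquad \sum_{\pi'\in\operatorname{Irr}G}\mu(\pi',\Pi)\le1.$$

Let $\pi\otimes\Theta(\pi)$ be the maximal $\pi$-isotypic quotient of $\omega$, and $\theta(\pi)$ the maximal semisimple quotient of $\Theta(\pi)$. Then $\mu(\pi,\Pi)$ is the multiplicity of $\Pi$ in $\theta(\pi)$. So the theorem is exactly the statement
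$$\dim\operatorname{Hom}_H(\theta(\pi),\theta(\pi'))\le\delta_{\pi,\pi'}$$
of [GT2, Theorem 1.2].

### Previous results

The conjecture is due to Howe [Ho]. Kudla [K1] treated supercuspidal representations; see also [MVW]. Waldspurger [W] proved the conjecture in odd residue characteristic, and Mínguez [Mi] proved it for pairs of general linear groups. Li, Sun and Tian [LST] proved $\mu(\pi,\Pi)\le1$ in characteristic zero.

Gan and Takeda [GT2] proved the theorem as stated above. They treat most representations by the doubling see-saw. That step uses Rallis's theorem on coinvariants [R], a surjection from a degenerate principal series onto the theta lift of a character, and the Kudla–Rallis filtration of that series. The surjection rests on the structure theory of degenerate principal series. They treat the remaining "boundary" representations by induction on the dimension, using Kudla's filtration, the MVW involution and Bernstein's second adjointness.

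Gan and Sun [GSu] extended this method to quaternionic pairs, with the conservation relation as a further input. Droschl [D2] gave another proof for the non-metaplectic symplectic–orthogonal and unitary pairs. It keeps the see-saw and the surjection, and uses his theorem on quotients of degenerate principal series [D1], which depends on [Mi].

### What is new

The new contribution is the proof. It uses none of the tools named in the last two paragraphs and no previously known case of Howe duality. It has no induction on the dimension and no division into boundary and non-boundary cases.

Let $V$ be the smaller space, and add $m$ hyperbolic planes to $W$. This gives a group $G^+$ and a Weil representation $\omega^+$ of $G^+\times H$. A nonzero map $\omega\to\pi\otimes\Pi$ yields a nonzero $G^+$-map
$$\omega^+\otimes\Pi^\vee\longrightarrow Z\rtimes\pi,$$
where $Z$ is a fixed character of $\mathrm{GL}_m(E)$. We prove two facts.

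* **Proposition A.** The kernel of this map depends only on $\Pi$, and its description is compatible with direct sums.
* **Proposition B.** The representation $Z\rtimes\pi$ has a unique irreducible submodule, and this submodule determines $\pi$.

The theorem follows in a few lines. To my knowledge, Proposition A and this deduction are new.

Beyond the basic properties of induction and Jacquet functors, we quote three classical inputs: the formulas of the mixed Schrödinger model, the geometric lemma, and Zelevinsky's classification for $\mathrm{GL}_k$ with its rule for unlinked products. Each is stated where it is used.

Several ideas are borrowed. The map above is the usual one behind persistence in Witt towers [R, K1]. Integration over free $H$-orbits in the mixed model comes from the stable range theory of Howe and Li [Li]. For tempered representations, Gan and Takeda [GT1] compared a theta lift with one high in the tower. Lemma 2 is the derivative argument of Jantzen [J] and Mínguez [Mi]; compare [LT] and [GT2, Lemma 5.2]. Mínguez's proof for general linear groups also rests on the uniqueness of an irreducible submodule of an induced representation.

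## 2. Set-up

If $m=0$ or $n=0$, then $\omega$ is one-dimensional and there is nothing to prove. The theorem is symmetric in $V$ and $W$, and exchanging them changes the sign of $m-n-\epsilon_0$. We may therefore assume
$$m\ge1,\qquad s:=\frac{m-n-\epsilon_0}{2}\le0. \tag{1}$$

Write $\mathrm{GL}_k=\mathrm{GL}_k(E)$. We write $\alpha\times\beta$ for normalized parabolic induction in general linear groups. We write $\alpha\rtimes\sigma$ for normalized induction to a classical group from the stabilizer of an isotropic subspace. For metaplectic groups we follow [GSa, §2]: representations of $\mathrm{GL}_k$ are identified with genuine representations of its cover by tensoring with the unitary genuine character $\chi_\psi$. We suppress this character from all formulas.

### The mixed model

Let $W^+=X\oplus W\oplus X^*$, where $X$ and $X^*$ are isotropic of dimension $m$, dual to each other and orthogonal to $W$. Put $G^+=G(W^+)$; it is metaplectic when $G$ is. Let $P$ be the stabilizer of $X$, with Levi factor $\mathrm{GL}(X)\times G$ and unipotent radical $N$. Its modulus character is
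$$\delta_P(a,g)=|\det a|^{\,n+m+\epsilon_0}. \tag{2}$$

Fix a basis $e_1,\dots,e_m$ of $X^*$, and use it to identify $X^*\otimes V$ with $V^m$. For $u\in N$ define $y_i(u)\in W$ by
$$u^{-1}e_i\equiv e_i+y_i(u)\pmod X.$$
Then $u\mapsto(y_i(u))_i$ is a surjective homomorphism $N\to W^m$. Let $N_0$ be its kernel.

For $x=(x_1,\dots,x_m)\in V^m$, let $Q(x)=(\langle x_i,x_j\rangle)$ be its Gram matrix. It lies in the additive group $\mathrm{Herm}$ of $\epsilon$-Hermitian $m\times m$ matrices.

The space of $\omega$ carries the irreducible representation of the Heisenberg group of $W\otimes V$ with central character $\psi$. Write $\rho(y)$ for the operator attached to $y\in W\otimes V$.

Let $\omega^+$ be the Weil representation of $G^+\times H$ for the same $\psi,\chi_V,\chi_W$. Its mixed model is the space $S(V^m,\omega)$ of locally constant, compactly supported functions $V^m\to\omega$. We need the following standard formulas; see [MVW, Ch. 2, §II] and [GI, §7.4], and [K2] for the splittings.

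**(M1)** For $h\in H$, we have $(h\phi)(x)=\omega(h)\,\phi(h^{-1}x)$.

**(M2)** For $p=(a,g)u\in P$, we have $(p\phi)(0)=\chi_V(\det a)\,|\det a|^{m/2}\,\omega(g)\,\phi(0)$. The character $\chi_V$ is unitary.

**(M3)** For $u\in N$,
$$(u\phi)(x)=c(u,x)\,\rho\Big(\sum_i y_i(u)\otimes x_i\Big)\phi(x),$$
with a scalar $c(u,x)\in\mathbb C^\times$ independent of $\phi$. For $z\in N_0$ this reads $(z\phi)(x)=\xi_z(Q(x))\,\phi(x)$, where $\xi_z$ runs through all unitary characters of $\mathrm{Herm}$ as $z$ varies.

**(M4)** An element $w\in G^+$ that exchanges $X$ and $X^*$ and fixes $W$ pointwise acts by a Fourier transform in $x$. In particular $(w\phi)(0)=\gamma\int_{V^m}\phi(x)\,dx$ for a constant $\gamma\ne0$.

Define a character of $\mathrm{GL}(X)\cong\mathrm{GL}_m$ by
$$Z=(\chi_V\circ\det)\,|\det|^{-(n+\epsilon_0)/2}.$$
By (2), the scalar in (M2) is $\delta_P^{1/2}(a)\,Z(a)$.

## 3. The kernel

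Since $m=\dim V$, almost every $x\in V^m$ is a basis of $V$. For a basis $x$, the map $h\mapsto hx$ from $H$ to $V^m$ is proper, and its image is the whole fibre $Q^{-1}(Q(x))$. Indeed, if $Q(x')=Q(x)$, then $x_i\mapsto x_i'$ defines an isometry of $V$ that depends continuously on $x'$.

Fix a Haar measure on the unimodular group $H$.

**Lemma 1.** *Let $f$ be a locally constant, compactly supported function on $V^m$ with values in a complex vector space.*

*(i) If $\int_H f(h^{-1}x)\,dh=0$ for every basis $x$, then $\int_{V^m}f(x)\,dx=0$.*

*(ii) If $\int_{V^m}f(x)\,\xi(Q(x))\,dx=0$ for every unitary character $\xi$ of $\mathrm{Herm}$, then $\int_H f(h^{-1}x)\,dh=0$ for every basis $x$.*

*Proof.* Since $f$ takes finitely many values, we may assume it is scalar-valued. The group $\mathrm{GL}_m$ acts on $V^m$ by forming linear combinations of the $x_i$, and this action commutes with $H$. Choose a compact open subgroup $C\subset\mathrm{GL}_m$ that fixes $f$.

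Let $x$ be a basis. Its orbit $xC$ is compact and open in $V^m$. The $H$-translates of $xC$ are equal or disjoint and have the same volume, and $f$ is constant on each. The stabilizer $H_{xC}$ of this set is compact and open in $H$. Hence
$$\int_{HxC}f(x')\,dx'=\frac{\operatorname{vol}(xC)}{\operatorname{vol}(H_{xC})}\int_H f(h^{-1}x)\,dh. \tag{3}$$

The set of bases is a countable disjoint union of sets $HxC$, and its complement has measure zero. Summing (3) gives (i).

In (ii), the finite complex measure $Q_*(f\,dx)$ on $\mathrm{Herm}$ has zero Fourier transform, so it is zero. Since $HxC=Q^{-1}(Q(xC))$, the left side of (3) is the value of this measure on the compact set $Q(xC)$. It therefore vanishes. ∎

Let $\Sigma$ be any representation of $H$. On $\omega\otimes\Sigma$ and on
$$\omega^+\otimes\Sigma=S(V^m,\omega\otimes\Sigma),$$
let $H$ act diagonally, and let all other groups act on the first factor. For $\phi\in\omega^+\otimes\Sigma$ and a basis $x$, put
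$$O_x(\phi)=\int_H(h\phi)(x)\,dh\ \in\ \omega\otimes\Sigma.$$
The integrand is locally constant and compactly supported. Define a $G^+$-submodule
$$K(\Sigma)=\{\phi\in\omega^+\otimes\Sigma:\ O_x(g\phi)=0\text{ for all }g\in G^+\text{ and all bases }x\}.$$
It is immediate from the definition that
$$K(\Sigma_1\oplus\Sigma_2)=K(\Sigma_1)\oplus K(\Sigma_2). \tag{4}$$

For $\pi\in\operatorname{Irr}G$ put
$$B(\pi,\Sigma)=\operatorname{Hom}_{G\times H}(\omega\otimes\Sigma,\pi),$$
where $H$ acts trivially on $\pi$. The *radical* of $T\in B(\pi,\Sigma)$ is the $H$-submodule $\{v\in\Sigma: T(\omega\otimes v)=0\}$. Call $T$ *nondegenerate* if its radical is zero.

By (M2), each $T\in B(\pi,\Sigma)$ gives a $G^+$-map
$$T^+:\omega^+\otimes\Sigma\longrightarrow Z\rtimes\pi,\qquad (T^+\phi)(g)=T\big((g\phi)(0)\big).$$
If $T\ne0$ then $T^+\ne0$, because $\phi(0)$ can be any vector.

**Proposition A.** *If $T\in B(\pi,\Sigma)$ is nondegenerate, then $\ker T^+=K(\Sigma)$. In particular, this kernel depends neither on $\pi$ nor on $T$.*

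*Proof.* Let $x$ be a basis. By (M1) and the $H$-invariance of $T$,
$$T(O_x(\phi))=\int_H T\big(\phi(h^{-1}x)\big)\,dh. \tag{5}$$
Since $N$ commutes with $H$, (M3) gives
$$O_x(u\phi)=c(u,x)\,\rho\Big(\sum_i y_i(u)\otimes x_i\Big)\,O_x(\phi)\qquad(u\in N). \tag{6}$$

Suppose $\phi\in K(\Sigma)$, and let $g\in G^+$. By (5), Lemma 1(i) applies to $T\circ(g\phi)$. So (M4) gives
$$(T^+\phi)(wg)=\gamma\int_{V^m}T\big((g\phi)(x)\big)\,dx=0.$$
As $g$ is arbitrary, $T^+\phi=0$.

Conversely, suppose $T^+\phi=0$. For $u\in N$ and $z\in N_0$, (M3) and (M4) give
$$0=(T^+\phi)(wzu)=\gamma\int_{V^m}\xi_z(Q(x))\,T\big((u\phi)(x)\big)\,dx.$$
By Lemma 1(ii) and (5), we get $T(O_x(u\phi))=0$ for every basis $x$ and every $u\in N$.

Fix a basis $x$. As $u$ runs through $N$, the vector $\sum_i y_i(u)\otimes x_i$ runs through all of $W\otimes V$. So (6) shows that $O_x(\phi)$ lies in
$$A=\{a\in\omega\otimes\Sigma:\ T(\rho(y)a)=0\text{ for all }y\in W\otimes V\}.$$
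This subspace is stable under the Heisenberg group. That group acts irreducibly on $\omega$, with only scalar endomorphisms, so $A=\omega\otimes\Sigma_0$ for some subspace $\Sigma_0\subset\Sigma$. Since $T(A)=0$ and $T$ is nondegenerate, $\Sigma_0=0$. Thus $O_x(\phi)=0$.

Finally, $\ker T^+$ is $G^+$-stable, so the same conclusion holds for every $g\phi$. Hence $\phi\in K(\Sigma)$. ∎

## 4. The irreducible submodule

This section does not involve the Weil representation. It is the only place where the inequality $s\le0$ is used.

**Proposition B.** *For each $\pi\in\operatorname{Irr}G$, the representation $Z\rtimes\pi$ has a unique irreducible submodule $\pi^+$. If $\pi_1^+\cong\pi_2^+$, then $\pi_1\cong\pi_2$.*

We use the following two classical results.

**Zelevinsky's classification** ([Z, §§6, 8]; see also [LM, Theorem 2.4 and Proposition 2.5]). A *segment* is a set $\{\eta,\eta|\det|,\dots,\eta|\det|^{l}\}$ with $\eta$ supercuspidal. Two segments are *linked* if their union is a segment and neither contains the other.

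The irreducible representations of the groups $\mathrm{GL}_k$, $k\ge0$, are in bijection with finite multisets $\mathfrak a$ of segments. Write $\langle\mathfrak a\rangle$ for the representation attached to $\mathfrak a$. Its cuspidal support is the union of the segments in $\mathfrak a$. If no segment of $\mathfrak a$ is linked to a segment of $\mathfrak b$, then
$$\langle\mathfrak a\rangle\times\langle\mathfrak b\rangle\cong\langle\mathfrak a+\mathfrak b\rangle. \tag{7}$$

In this notation $Z=\langle\Delta\rangle$, where
$$\Delta=\{\chi_V|\cdot|^{\,s-m+\frac12},\ \chi_V|\cdot|^{\,s-m+\frac32},\ \dots,\ \chi_V|\cdot|^{\,s-\frac12}\}.$$
The *exponent* of a character $\eta$ of $E^\times$ is the real number $e$ with $|\eta|=|\cdot|^e$. By (1), **every element of $\Delta$ has negative exponent**.

**The geometric lemma** ([BZ]; in this form [T], with [Ba] for even orthogonal groups and [HM] for metaplectic groups). For a group in the Witt tower of $W$, let $r_j$ be the normalized Jacquet functor for the stabilizer of a $j$-dimensional isotropic subspace. Put $r_j=0$ if there is no such subspace. For a representation $\alpha$ of $\mathrm{GL}_k$, put $\deg\alpha=k$, and let $\alpha^*$ be its twist by $a\mapsto{}^t\bar a^{-1}$.

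For irreducible $\alpha$ and $\sigma$ we have, in the Grothendieck group,
$$r_j(\alpha\rtimes\sigma)=\sum(\alpha_1\times\beta\times\alpha_3^*)\otimes(\alpha_2\rtimes\sigma'). \tag{8}$$
Here $\alpha_1\otimes\alpha_2\otimes\alpha_3$ runs through the composition factors of the standard three-block Jacquet modules of $\alpha$, and $\beta\otimes\sigma'$ runs through those of the $r_l(\sigma)$, $l\ge0$. Factors are counted with multiplicity, blocks of size zero are allowed, and $\deg\alpha_1+\deg\beta+\deg\alpha_3=j$.

Call an irreducible representation of $\mathrm{GL}_k$, $k\ge0$, a *$\Delta$-representation* if every member of its cuspidal support lies in $\Delta$. Let $\tau$ be a nonzero representation of finite length of a group in the tower. Define $D_j(\tau)$ to be the sum, in the Grothendieck group, of those composition factors $\alpha\otimes\sigma$ of $r_j(\tau)$ in which $\alpha$ is a $\Delta$-representation. It is additive in short exact sequences. Let $d(\tau)\ge0$ be the largest $j$ with $D_j(\tau)\ne0$.

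**Lemma 2.** *Let $\alpha$ be a $\Delta$-representation of degree $k$, and let $\sigma$ be irreducible with $d(\sigma)=0$. Then $\alpha\rtimes\sigma$ has a unique irreducible submodule $\tau$. Moreover $d(\tau)=k$ and $D_k(\tau)=\alpha\otimes\sigma$. In particular, $\tau$ determines $\alpha$ and $\sigma$.*

*Proof.* Consider a term of (8) that contributes to $D_j(\alpha\rtimes\sigma)$. Both $\beta$ and $\alpha_3^*$ must be $\Delta$-representations. Since $d(\sigma)=0$, we get $\deg\beta=0$. Every character in the cuspidal support of $\alpha_3^*$ has positive exponent, so $\deg\alpha_3=0$. Thus $j=\deg\alpha_1\le k$, and
$$D_j(\alpha\rtimes\sigma)=0\quad(j>k),\qquad D_k(\alpha\rtimes\sigma)=\alpha\otimes\sigma. \tag{9}$$

Let $\tau$ be any irreducible submodule of $\alpha\rtimes\sigma$. By Frobenius reciprocity, $\alpha\otimes\sigma$ is a quotient of $r_k(\tau)$. By (9) and additivity, there is only one such $\tau$, and it has the stated properties. ∎

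*Proof of Proposition B.* Choose an embedding $\pi\hookrightarrow\alpha\rtimes\sigma$ in which $\sigma$ is irreducible and $\alpha$ is a $\Delta$-representation of the largest possible degree. Degree zero is allowed.

We claim that $d(\sigma)=0$. Otherwise, by transitivity of Jacquet functors, $r_1(\sigma)$ has a composition factor on which $\mathrm{GL}_1$ acts by some $\eta\in\Delta$. The generalized $\eta$-eigenspace of $\mathrm{GL}_1$ is a direct summand of $r_1(\sigma)$. So $r_1(\sigma)$ has an irreducible quotient $\eta\otimes\sigma'$. Then $\sigma\hookrightarrow\eta\rtimes\sigma'$, and hence $\pi\hookrightarrow(\alpha\times\eta)\rtimes\sigma'$. By exactness of induction, $\pi\hookrightarrow\alpha'\rtimes\sigma'$ for some composition factor $\alpha'$ of $\alpha\times\eta$. This $\alpha'$ is a $\Delta$-representation of larger degree than $\alpha$, a contradiction.

Write $\alpha=\langle\mathfrak a\rangle$. Every segment of $\mathfrak a$ is contained in $\Delta$, so none is linked to $\Delta$. By (7), $Z\times\alpha=\langle\Delta+\mathfrak a\rangle$ is again a $\Delta$-representation, and
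$$Z\rtimes\pi\ \hookrightarrow\ \langle\Delta+\mathfrak a\rangle\rtimes\sigma.$$
By Lemma 2 the right side has a unique irreducible submodule $\pi^+$. It is then also the unique irreducible submodule of the left side.

By the same lemma, $\pi^+$ determines $\langle\Delta+\mathfrak a\rangle$ and $\sigma$. It therefore determines $\mathfrak a$, and so $\alpha$. Finally, Lemma 2 recovers $\pi$ as the unique irreducible submodule of $\alpha\rtimes\sigma$. ∎

## 5. Proof of the theorem

Contraction of $\Pi$ with $\Pi^\vee$ gives a linear injection
$$\operatorname{Hom}_{G\times H}(\omega,\pi\otimes\Pi)\hookrightarrow B(\pi,\Pi^\vee),$$
and $\Pi\mapsto\Pi^\vee$ permutes $\operatorname{Irr}H$. So it suffices to prove (a) and (b) below. Note that when $\Sigma$ is irreducible, every nonzero element of $B(\pi,\Sigma)$ is nondegenerate.

**(a)** *For each $\pi\in\operatorname{Irr}G$, we have $\sum_{\Sigma\in\operatorname{Irr}H}\dim B(\pi,\Sigma)\le1$.*

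Suppose not. Then there are irreducible $\Sigma_1,\Sigma_2$ and nonzero $T_i\in B(\pi,\Sigma_i)$ such that either $\Sigma_1\not\cong\Sigma_2$, or $\Sigma_1=\Sigma_2$ and $T_1,T_2$ are linearly independent. Let $T\in B(\pi,\Sigma_1\oplus\Sigma_2)$ have components $T_1$ and $T_2$.

The radical of $T$ meets each summand trivially. If it were nonzero, it would be the graph of an isomorphism $\Sigma_1\to\Sigma_2$. Then $\Sigma_1=\Sigma_2$, and Schur's lemma would make $T_1$ and $T_2$ proportional. So $T$ is nondegenerate.

By Proposition A and (4),
$$\ker T^+=K(\Sigma_1)\oplus K(\Sigma_2)=\ker T_1^+\oplus\ker T_2^+.$$
Thus the nonzero submodules $\operatorname{im}T_1^+$ and $\operatorname{im}T_2^+$ of $Z\rtimes\pi$ have zero intersection. But $Z\rtimes\pi$ has finite length, so by Proposition B both contain $\pi^+$. This is a contradiction.

**(b)** *For each $\Sigma\in\operatorname{Irr}H$, at most one $\pi\in\operatorname{Irr}G$ has $B(\pi,\Sigma)\ne0$.*

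Let $T_i\in B(\pi_i,\Sigma)$ be nonzero for $i=1,2$. By Proposition A, the nonzero representation $(\omega^+\otimes\Sigma)/K(\Sigma)$ embeds in both $Z\rtimes\pi_1$ and $Z\rtimes\pi_2$. Hence $\pi_1^+\cong\pi_2^+$, and Proposition B gives $\pi_1\cong\pi_2$.

Statement (a) gives the first inequality of the theorem. Statements (a) and (b) together give the second. ∎

## 6. Quaternionic pairs

The same argument proves the theorem when $E$ is the quaternion division algebra over $F$ with its canonical involution. This case was first proved in [GSu].

Take $W$ to be a right $E$-space and $V$ a left $E$-space. Read $\det$ as the reduced norm and $|\cdot|$ as the absolute value of $F$. Characters of $F^\times$ are viewed as characters of $E^\times$ through the reduced norm. There are three changes.

1. Put $s=m-n+\epsilon/2$. Exchanging $V$ and $W$ again changes its sign, so we may assume $s\le0$. The formulas (M1)–(M4) hold with $|\det a|^{m}$ in (M2), and $\delta_P=|\det|^{2n+2m-\epsilon}$. Hence $Z=(\chi_V\circ\det)\,|\det|^{-n+\epsilon/2}$.

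2. Segments of characters of $E^\times$ have step $|\cdot|^2$. So $Z=\langle\Delta\rangle$ with
$$\Delta=\{\chi_V|\cdot|^{\,s-2j+1}:1\le j\le m\},$$
and all exponents are again negative. The classification and (7) hold over division algebras [LM, Theorem 2.4 and Proposition 2.5]. The geometric lemma has the same form (8); compare [GSu, §3].

3. In the proof of Proposition B, the group $\mathrm{GL}_1=E^\times$ is not abelian. First pass to the direct summand of $r_1(\sigma)$ fixed by the compact group $E^1$ of elements of reduced norm one. Then take the generalized $\eta$-eigenspace of $E^\times/E^1\cong F^\times$.

With these changes, Sections 3–5 apply as written.
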